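\documentclass[a4paper, 11pt]{amsart}

\title{Betti sequences and matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
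\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Bfl}{B^{\mathrm{fl}}}

\begin{document}

\begin{abstract}
Berkesch--Erman--Kummini--Sam conjectured a description of the closed
cone spanned by the Betti sequences of modules over a local hypersurface
ring. We prove their conjecture in all dimensions and characteristics,
together with its analogue for modules of finite length. We also
determine exactly which sequences are proportional to a Betti sequence.
The main tool is a filtration of a free module by copies of one maximal
Cohen--Macaulay module, which comes from a matrix factorization.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
The {\it Betti sequence} $\beta(M)=(\beta_0(M), \beta_1(M), \dots)$ of a
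finitely generated module $M$ over a local ring $Q$ records the ranks in
its minimal free resolution. Boij--S\"oderberg theory \cite{es09, bs12}
suggests classifying such invariants up to scalar multiples.
So let $B(Q) \subset \bQ^{\bN}$ be the set of non-negative rational
multiples of Betti sequences, and let $\Bfl(Q) \subset B(Q)$ be the subset
coming from modules of finite length. Direct sums make both sets
convex cones.

Berkesch--Erman--Kummini--Sam \cite{beks12} determined $B(Q)$ when $Q$ is
regular. The next case is that of a {\it hypersurface ring} $Q=S/(f)$,
where $(S, \fn)$ is a regular local ring of dimension $n \geq 2$ and
$f \in \fn^d \setminus \fn^{d+1}$ with $d \geq 2$.
Here $n$ is the embedding dimension of $Q$ and $d$ is its multiplicity.
Let $\epsilon_i$ be the $i$-th unit vector of $\bQ^{\bN}$, let
$\epsilon_{-1}=0$, and put
\[
\rho_i \coloneqq \epsilon_i+\epsilon_{i+1}, \quad
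\tau \coloneqq \frac{1}{d}\epsilon_{n-2}+\sum_{i \geq n-1}\epsilon_i, \quad
\tau' \coloneqq \frac{d-1}{d}\epsilon_{n-2}+\sum_{i \geq n-1}\epsilon_i.
\]
It is conjectured in \cite{beks12} that
$\rho_{-1}, \dots, \rho_{n-2}, \tau, \tau'$ span the closure of $B(Q)$.
Our first result proves this, and shows that modules of finite length
suffice for every ray except $\rho_{-1}=\beta(Q)$:

\begin{thm}[Theorem \ref{thm:closure}] \label{thm:introclosure}
Let $Q$ be a hypersurface ring of embedding dimension $n \geq 2$ and
multiplicity $d \geq 2$.
\begin{enumerate}
\item The closure of $B(Q)$ is the cone spanned by
$\rho_{-1}, \rho_0, \dots, \rho_{n-2}, \tau, \tau'$.
\item The closure of $\Bfl(Q)$ is the cone spanned by
$\rho_0, \dots, \rho_{n-2}, \tau, \tau'$.
\end{enumerate}
\end{thm}

The ring $Q$ may be non-reduced or of mixed characteristic, and its
residue field is arbitrary. The cone $B(Q)$ is not closed in general, and
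we also find the boundary points which belong to it:

\begin{thm}[Theorem \ref{thm:exact}] \label{thm:introexact}
Let $Q$ be as above. A sequence lies in $B(Q)$ if and only if it can be
written, with non-negative rational coefficients, in one of the
following forms:
\begin{itemize}
\item[(a)] $\sum_{i=-1}^{c-1}a_i\rho_i$, where $0 \leq c \leq n-1$ and
$a_0, \dots, a_{c-1}>0$;
\item[(b)] $\sum_{i=-1}^{n-2}a_i\rho_i+b\tau+b'\tau'$, where
$a_0, \dots, a_{n-3}>0$ and $b+b'>0$.
\end{itemize}
In particular, $B(Q)$ depends only on $n$ and $d$.
\end{thm}

\begin{ex}
Let $n=4$ and $d=5$. Then a multiple of
\[
(1, 2, 1001, 5000, 5000, \dots)=\rho_0+\rho_1+5000\tau
\]
is a Betti sequence over $Q$. This becomes false if we replace $5000$ by
$5001$ on the left hand side.
\end{ex}

The method also applies in higher codimension. For a maximal
Cohen--Macaulay (MCM) module $N$ over a local ring of dimension
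$m \geq 1$, put
\[
\sigma(N) \coloneqq \rk(N)\,\epsilon_{m-1}
+\sum_{i \geq 0}\beta_i(N)\,\epsilon_{m+i}.
\]

\begin{thm}[Theorems \ref{thm:graded} and \ref{thm:ci}] \label{thm:introci}
Let $k$ be an infinite field, and let
$R=k[x_1, \dots, x_n]/(f_1, \dots, f_c)$ be defined by a regular sequence
of forms of degrees $d_1, \dots, d_c \geq 2$.
\begin{enumerate}
\item The cone of Betti tables of graded $R$-modules depends only on $k$,
$n$ and $d_1, \dots, d_c$.
\item Suppose that $m=n-c \geq 1$, and let $Q$ be the completion of $R$ at
the origin. Then the closure of $\Bfl(Q)$ is the closed cone spanned by
$\rho_0, \dots, \rho_{m-2}$ and the vectors $\sigma(N)$ for all MCM modules
$N$. Adding $\rho_{-1}$ gives the closure of $B(Q)$.
\end{enumerate}
\end{thm}

\subsection{Idea of proof}
The inequalities satisfied by Betti sequences are elementary, so the
problem is to construct modules. The vectors $\tau$ and $\tau'$ are
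proportional to $\sigma(N)$, where $N$ is an Ulrich module or its first
syzygy. We therefore need a module of finite length whose $m$-th syzygy
looks numerically like a large sum of copies of $N$, while all the earlier
syzygies have negligible rank.

A matrix $D$ with $D^d=f \cdot \id$ gives a filtration of a free
$Q$-module with all quotients isomorphic to $\coker D$. In dimension one,
the desired module is obtained by rescaling the steps of this filtration
by powers of a parameter. In higher dimension, we replace the parameter by
a chain of almost square matrices. Their cokernels have finite length, and
their kernels have very small resolutions. We take the matrices at widely
separated $\fm$-adic orders, so that their products keep both properties.

\subsection{Related works}
The paper \cite{beks12} proves that $B(Q)$ is contained in the conjectured
cone, and verifies the conjecture for $n=2$. It also proves an asymptotic
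version, in which the hypersurface varies and $d \to \infty$.
Graded Betti tables over some hypersurface rings of embedding dimension at
most two are classified in \cite{bbeg12}.

We use two known constructions, and recall their proofs in the generality
we need. The first is the construction of pure resolutions by
Eisenbud--Schreyer \cite{es09}; its use for approximating the vectors
$\rho_i$ is due to \cite{beks12}. The second is the construction of matrix
roots and Ulrich modules by Backelin--Herzog \cite{bh89} and
Herzog--Ulrich--Backelin \cite{hub91}. The use of Ulrich modules to compare
Boij--S\"oderberg cones goes back to Eisenbud--Schreyer \cite{es11}, who
treated cohomology tables; see also \cite{ee17}.

Bruns \cite{bru76} showed how to replace the beginning of a resolution by
one with small ranks. Theorem \ref{thm:construct} (2) below is a statement
of this kind. His method does not produce modules of finite length, which
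is the content of Theorem \ref{thm:construct} (1).

\subsection{Open questions}
\begin{enumerate}
\item We determine only the closure of $\Bfl(Q)$. Which of its boundary
points are realized by modules of finite length?
\item By Theorem \ref{thm:introci} (1), the cone of graded Betti tables of
a hypersurface of degree $d$ can be computed over
$k[x_1, \dots, x_n]/(x_1^d)$. What are its extremal rays for arbitrary $n$?
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:review} collects standard facts and proves the
inequalities for Betti sequences. Section \ref{sec:pure} recalls pure
resolutions. Section \ref{sec:construct} contains the main construction,
which works over any Gorenstein local ring. We apply it to hypersurfaces in
Section \ref{sec:hyp}, and to complete intersections in
Section \ref{sec:ci}.

\begin{NaC}
Rings are commutative and Noetherian, and modules are finitely generated.
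Let $(Q, \fm, k)$ be a local ring of dimension $m$, and $M$ a $Q$-module.
\begin{itemize}
\item $\Omega^iM$ is the $i$-th syzygy in the minimal free resolution, and
$M^* \coloneqq \Hom_Q(M, Q)$.
\item $e(M)$ is the Hilbert--Samuel multiplicity, taken to be zero if
$\dim M<m$. We put $\rk M \coloneqq e(M)/e(Q) \in \bQ$. This is additive
on short exact sequences.
\item $M$ is {\it generically free} if it becomes free over the total ring
of fractions of $Q$.
\item Limits and closures in $\bQ^{\bN}$ are taken termwise.
\end{itemize}
\end{NaC}

\section{Quick review on Betti sequences} \label{sec:review}
From here to the end of Section \ref{sec:construct}, $Q$ is a Gorenstein
local ring of dimension $m \geq 1$.

\subsection{Maximal Cohen--Macaulay modules}
We use the following standard properties of an MCM module $N$, see
\cite{bh98}. Let $I \subset Q$ be an ideal generated by a system of
parameters.
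\begin{itemize}
\item $N^*$ is MCM, $N^{**} \simeq N$, and $\Ext^i(N, Q)=0$ for $i>0$.
Moreover $N^*/IN^* \simeq \Hom_{Q/I}(N/IN, Q/I)$.
\item The Betti sequence of $N$ over $Q$ equals that of $N/IN$ over $Q/I$.
\item If $Z$ has finite projective dimension, then $\Tor_i(N, Z)=0$ for
$i>0$. Indeed, $N$ is a syzygy of arbitrarily high order.
\item $\beta_0(N) \leq e(N)$. If equality holds, $N$ is called an
{\it Ulrich module}.
\end{itemize}

For any module $M$, the module $\Omega^mM$ is MCM or zero. The equalities
$\beta_i(M)=\rk\Omega^iM+\rk\Omega^{i+1}M$ can be rewritten as
\begin{equation} \label{eq:decomp}
\beta(M)=\sum_{i=0}^{m-1}\rk(\Omega^iM)\,\rho_{i-1}+\sigma(\Omega^mM).
\end{equation}
Note that $\sigma(Q)=\rho_{m-1}$. Since $Q$ is Cohen--Macaulay, a non-zero
submodule of a free module has positive rank.

\subsection{Inequalities for hypersurfaces}

\begin{lem}[cf. \cite{beks12}] \label{lem:necessary}
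Let $Q$ be a hypersurface ring of embedding dimension $n=m+1$ and
multiplicity $d \geq 2$. The Betti sequence of any module $M$ has the form
{\rm (a)} or {\rm (b)} of Theorem \ref{thm:introexact}, with
$a_{-1}=\rk M$.
\end{lem}
\begin{proof}
If $M$ has finite projective dimension $c$, then $c \leq n-1$, and we get
the form (a) with $a_{i-1}=\rk\Omega^iM$.

Otherwise all the syzygies of $M$ are non-zero. Write
$\Omega^mM=Q^a \oplus N$, where $N \neq 0$ has no free summand, and put
$s \coloneqq \beta_0(N)$. By \cite[Section 6]{eis80}, the minimal
resolution of $N$ is given by a matrix factorization, so $\beta_i(N)=s$ for
all $i$. Both $N$ and $\Omega N$ are MCM, hence
\[
s \leq e(N), \qquad s \leq e(\Omega N)=ds-e(N).
\]
Thus $1/d \leq \rk(N)/s \leq (d-1)/d$, which says that $\sigma(N)/s$ is a
convex combination of $\tau$ and $\tau'$. Now \eqref{eq:decomp} gives the
form (b).
\end{proof}

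\section{Pure resolutions} \label{sec:pure}
We need finite resolutions in which two consecutive terms are much larger
than all the others. Fix integers $0 \leq p<c \leq m$ and $h \geq 1$.
Define $\delta_0<\dots<\delta_c$ by
\[
\delta_0=0, \qquad \delta_{p+1}-\delta_p=1, \qquad
\delta_{l+1}-\delta_l=h+1 \quad (l \neq p).
\]
Put $\nu \coloneqq \delta_c=c+(c-1)h$ and
\[
b_i \coloneqq \frac{\nu!}{(h!)^{c-1}}\prod_{l \neq i}
\frac{1}{|\delta_l-\delta_i|} \qquad (0 \leq i \leq c).
\]
As $h \to \infty$, the product $\prod_{l \neq i}|\delta_l-\delta_i|$ is
asymptotic to $p!(c-1-p)!\,h^{c-1}$ for $i=p, p+1$. For the other $i$, it
has order $h^c$. Therefore
\begin{equation} \label{eq:limit}
b_{p+1}/b_p \to 1, \qquad b_i/b_p \to 0 \quad (i \neq p, p+1).
\end{equation}

\begin{prop}[{\cite[Section 5]{es09}}, \cite{beks12}] \label{prop:pure}
Let $J \subset Q$ be generated by a regular sequence
$x_1, \dots, x_c \in \fm$. There is a minimal free resolution
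\[
0 \to Q^{b_c} \to \dots \to Q^{b_1} \to Q^{b_0}
\]
of a module killed by a power of $J$, all of whose differentials have
entries in $J$.
\end{prop}
\begin{proof}
Let $Y$ be the product over $Q$ of $c-1$ copies of $\bP^h_Q$, indexed by
$l \in \{0, \dots, c-1\} \setminus \{p\}$. Denote the coordinates on the
$l$-th factor by $y_{l0}, \dots, y_{lh}$. The $\nu$ coefficients of the
polynomial
\[
(x_1+x_2T+\dots+x_cT^{c-1})\prod_{l}(y_{l0}+y_{l1}T+\dots+y_{lh}T^h)
\]
are sections of $\mcO_Y(1, \dots, 1)$. Let $\mcK$ be their Koszul complex,
twisted by the line bundle of degree $\delta_l$ on the $l$-th factor.
Then $\dR\Gamma(Y, \mcK)$ is a perfect complex whose formation commutes
with base change. Let $F$ be a minimal free complex representing it.

Modulo $J$, the differential of $\mcK$ vanishes. Its $j$-th term is a sum
of $\binom{\nu}{j}$ line bundles of multidegree $(\delta_l-j)_l$. This term
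has no cohomology if $\delta_l<j<\delta_{l+1}$ for some $l$. For
$j=\delta_i$, its cohomology is concentrated in degree
$h \cdot \#\{l<i : l \neq p\}=\delta_i-i$, and is free of rank
\[
\binom{\nu}{\delta_i}\prod_l \frac{1}{h!}\prod_{v=1}^h|\delta_l+v-\delta_i|
=b_i.
\]
The last equality holds because the integers $\delta_l+v$ run through the
complement of $\{\delta_0, \dots, \delta_c\}$ in $\{0, \dots, \nu\}$.
So $F \otimes Q/J$ is quasi-isomorphic to $\bigoplus_i(Q/J)^{b_i}[i]$.
Both complexes are minimal, hence they are isomorphic. This gives the ranks
of $F$, and shows that its differentials have entries in $J$.

Over a field, a product of non-zero polynomials is non-zero. Hence our
sections have no common zero over the complement of $V(J)$, and the
homology of $F$ is killed by a power of $J$. Since $F$ has length $c$ and
$J$ has grade $c$, the acyclicity lemma shows that $H_i(F)=0$ for $i>0$.
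\end{proof}

\begin{cor} \label{cor:rho}
The following statements hold:
\begin{enumerate}
\item The vectors $\rho_0, \dots, \rho_{m-1}$ lie in the closure of
$\Bfl(Q)$.
\item For $1 \leq c \leq m$ and $\varepsilon>0$, the cone $B(Q)$ contains a
vector $\rho_{c-1}+\sum_{i=0}^{c-2}e_i\rho_i$ with
$0 \leq e_i \leq \varepsilon$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $c=m$ in Proposition \ref{prop:pure} and use
\eqref{eq:limit}. For (2), take $p=c-1$. The resulting module $M$ satisfies
$\rk M=0$, $\rk\Omega^cM=b_c$, and $\rk\Omega^iM \leq b_{i-1}$ for
$1 \leq i \leq c-1$. By \eqref{eq:limit}, the vector $\beta(M)/b_c$ has the
required form for large $h$.
\end{proof}

\section{Construction of modules} \label{sec:construct}

\begin{defin}
A non-zero MCM module $N$ {\it tiles a free module} if some non-zero free
$Q$-module has a finite filtration with all quotients isomorphic to $N$.
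\end{defin}

This section proves the following:

\begin{thm} \label{thm:construct}
Suppose that $N$ tiles a free module.
\begin{enumerate}
\item The vector $\sigma(N)$ lies in the closure of $\Bfl(Q)$.
\item If $N$ is generically free, then for any $\varepsilon>0$ the cone
$B(Q)$ contains a vector $\sigma(N)+\sum_{i=0}^{m-2}e_i\rho_i$ with
$0 \leq e_i \leq \varepsilon$.
\end{enumerate}
\end{thm}

Dualizing the given filtration, we get a free module $P$ with a filtration
\[
0=P_0 \subset P_1 \subset \dots \subset P_t=P, \qquad
P_j/P_{j-1} \simeq N^*.
\]
Fix a system of parameters $x_1, \dots, x_m$, and let $I$ be the ideal it
generates. For $h \geq 1$, let $b_0, \dots, b_m$ be the integers of
Section \ref{sec:pure} with $c=m$ and $p=0$. For $0 \leq j \leq t$, put
$k_j \coloneqq b_1^jb_0^{t-j}$ and $F_j \coloneqq Q^{k_j}$. Put also
\[
w \coloneqq k_0+\dots+k_{t-1}, \qquad
\eta \coloneqq (b_2+\dots+b_m)/b_0.
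\]
By \eqref{eq:limit}, we have
\begin{equation} \label{eq:eta}
\eta \to 0, \qquad tk_t/w \to 1 \qquad (h \to \infty).
\end{equation}

\subsection{A chain of almost square matrices}

\begin{lem} \label{lem:chain}
There are maps $\phi_j \colon F_j \to F_{j-1}$ for $1 \leq j \leq t$, with
entries in $I$, whose compositions
$\psi_j \coloneqq \phi_j \circ \dots \circ \phi_t \colon F_t \to F_{j-1}$
have the following properties:
\begin{enumerate}
\item The cokernel of $\psi_j$ has finite length.
\item The kernel $Z_j$ of $\psi_j$ is contained in $\fm F_t$.
\item $\sum_i\beta_i(Z_j) \leq \eta w$. In particular, $Z_j$ has finite
projective dimension.
\end{enumerate}
\end{lem}
\begin{proof}
We use descending induction on $j$, starting from $\psi_{t+1}=\id$ and
$Z_{t+1}=0$. Suppose that $\psi_{j+1} \colon F_t \to F_j$ has been
constructed. As its cokernel has finite length, there is $e \geq 1$ with
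\[
(x_1^e, \dots, x_m^e)F_j \subset \psi_{j+1}(\fm F_t).
\]
Apply Proposition \ref{prop:pure} to $x_1^e, \dots, x_m^e$, and take the
direct sum of $k_{j-1}/b_0$ copies of the resolution. Its first two terms
have ranks $k_{j-1}$ and $k_j$. Let $\phi_j$ be its first differential.
Then (1) holds.

The kernel of $\phi_j$ is the image of the second differential. Hence it
lies in $\psi_{j+1}(\fm F_t)$, and its Betti numbers add up to
$\eta k_{j-1}$. The first fact gives $Z_j \subset \fm F_t+Z_{j+1}$, which
proves (2). It also shows that the sequence
\[
0 \to Z_{j+1} \to Z_j \xrightarrow{\psi_{j+1}} \ker\phi_j \to 0
\]
is exact. By induction,
$\sum_i\beta_i(Z_j) \leq \eta(k_{j-1}+\dots+k_{t-1})$, which proves (3).
\end{proof}

\subsection{Rescaling the filtration}
Put $G \coloneqq P \otimes F_t$. This is a free module of rank
$tk_t\rk N$.

\begin{prop} \label{prop:L}
There are an MCM module $L$ and a map $\pi \colon G \to L$ with the
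following properties:
\begin{enumerate}
\item $L^*$ has a filtration with $w$ quotients, all isomorphic to $N$, and
$\sigma(L^*)=w\,\sigma(N)$.
\item The image of $\pi^* \colon L^* \to G^*$ lies in $\fm G^*$.
\item $C \coloneqq \coker\pi$ has finite length.
\item $K \coloneqq \ker\pi$ lies in $\fm G$, and has a filtration with
quotients $N^* \otimes Z_1, \dots, N^* \otimes Z_t$.
\end{enumerate}
\end{prop}
\begin{proof}
We inductively define modules $0=L_0 \subset L_1 \subset \dots \subset L_t$
and maps $\pi_j \colon P_j \otimes F_j \to L_j$, starting from $\pi_0=0$.
Push out the exact sequence
\[
0 \to P_{j-1} \otimes F_{j-1} \to P_j \otimes F_{j-1}
\to N^* \otimes F_{j-1} \to 0
\]
along $\pi_{j-1}$. This gives an exact sequence
\begin{equation} \label{eq:Lj}
0 \to L_{j-1} \to L_j \to N^* \otimes F_{j-1} \to 0
\end{equation}
and a map $\lambda_j \colon P_j \otimes F_{j-1} \to L_j$ extending
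$\pi_{j-1}$. Set $\pi_j \coloneqq \lambda_j \circ (\id \otimes \phi_j)$.
Finally, set $L \coloneqq L_t$ and $\pi \coloneqq \pi_t$.

By \eqref{eq:Lj}, the module $L$ is an iterated extension of $w$ copies of
$N^*$. So it is MCM, its dual has the asserted filtration, and
$\rk L^*=w\rk N$. The maps $\pi_j$ vanish modulo $I$, and pushouts commute
with $- \otimes Q/I$. Hence
\[
L_j/IL_j \simeq L_{j-1}/IL_{j-1} \oplus (N^*/IN^*)^{k_{j-1}}.
\]
Dualizing, we obtain $L^*/IL^* \simeq (N/IN)^w$, and therefore
$\beta(L^*)=w\beta(N)$. This proves (1). Assertion (2) holds because $\pi$
factors through the map $\id \otimes \phi_t$ of free modules, whose entries
lie in $I$.

By descending induction on $j$, we have
\begin{equation} \label{eq:restrict}
\pi|_{P_j \otimes F_t}=\lambda_j \circ (\id \otimes \psi_j).
\end{equation}
Thus $\pi$ maps $P_j \otimes F_t$ to $L_j$, and the induced map on the
$j$-th quotients is
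\[
\id \otimes \psi_j \colon N^* \otimes F_t \to N^* \otimes F_{j-1}.
\]
These maps have cokernels of finite length, which proves (3).

The module $\coker\psi_j$ has finite projective dimension, so its higher
$\Tor$ modules with $N^*$ vanish. Hence the kernel of the last map is
$N^* \otimes Z_j$. Put $K_j \coloneqq K \cap (P_j \otimes F_t)$. Then
$K_j/K_{j-1}$ embeds into $N^* \otimes Z_j$. By \eqref{eq:restrict}, the
image of $P_j \otimes Z_j$ in $G$ lies in $K_j$, and it surjects onto
$N^* \otimes Z_j$. So $K_j/K_{j-1} \simeq N^* \otimes Z_j$, and $K$ is the
sum of the images of the modules $P_j \otimes Z_j$. Together with
Lemma \ref{lem:chain} (2), this proves (4).
\end{proof}

\subsection{Computation of the Betti sequences}
Below, $o(w)$ denotes a quantity whose ratio to $w$ tends to zero as
$h \to \infty$, while $N$, $t$ and the homological degree are fixed.
For a bounded complex $E$, we put
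$\beta_i(E) \coloneqq \dim_k H_i(E \otimes^{\dL} k)$.

\begin{proof}[Proof of Theorem \ref{thm:construct} (1)]
Consider the finite length module $C^\vee \coloneqq \Ext^m(C, Q)$, so that
$\dR\Hom(C, Q) \simeq C^\vee[-m]$. Dualizing the exact triangle
$K[1] \to \Cone(\pi) \to C$, we obtain an exact triangle
\begin{equation} \label{eq:triangle}
C^\vee \to E \to \dR\Hom(K, Q)[m-1].
\end{equation}
Here $E$ is the complex $L^* \xrightarrow{\pi^*} G^*$, placed in
homological degrees $m$ and $m-1$.

Since $G^*$ is free, Proposition \ref{prop:L} (2) shows that $\pi^*$
induces zero on all $\Tor_i(-, k)$. Hence
\[
\beta(E)=tk_t\rk(N)\,\epsilon_{m-1}
+w\sum_{i \geq 0}\beta_i(N)\,\epsilon_{m+i},
\]
and $\beta(E)/w \to \sigma(N)$ by \eqref{eq:eta}.

By Proposition \ref{prop:L} (4), the complex $\dR\Hom(K, Q)$ is an iterated
extension of the $t$ complexes
\[
\dR\Hom(N^* \otimes^{\dL} Z_j, Q) \simeq N \otimes^{\dL} \dR\Hom(Z_j, Q).
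\]
Each $\dR\Hom(Z_j, Q)$ is represented by a free complex of total rank at
most $\eta w$, lying in cohomological degrees $0, \dots, m$. Therefore
\[
\beta_i(\dR\Hom(K, Q)) \leq t\eta w\sum_{l=0}^{i+m}\beta_l(N)=o(w)
\]
for every $i$. By \eqref{eq:triangle}, we conclude that
$\beta(C^\vee)/w \to \sigma(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct} (2)]
By \eqref{eq:decomp} and Proposition \ref{prop:L} (1), it is enough to find
a module $M$ with
\[
\Omega^mM \simeq L^*, \qquad \rk M=0, \qquad
\beta_i(M)=o(w) \quad (0 \leq i \leq m-2).
\]
Indeed, we then have $\rk\Omega^iM \leq \beta_{i-1}(M)=o(w)$ for
$1 \leq i \leq m-1$.

The map $\pi^*$ is injective, as $C$ has finite length. If $m=1$, then
$b_0=b_1$, so $G^*$ and $L^*$ have the same rank. In this case we take
$M \coloneqq \coker\pi^*$.

Suppose that $m \geq 2$. Let $G_\bullet$ be the minimal free resolution of
$L' \coloneqq \im\pi$. By Proposition \ref{prop:L} (4), we have $G_0=G$,
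and for $i \geq 1$,
\[
\rk G_i=\beta_{i-1}(K) \leq t\eta w\sum_{l=0}^{i-1}\beta_l(N^*)=o(w).
\]
Since $L$ is MCM and $L/L'$ has finite length, we have $(L')^*=L^*$ and
$\Ext^i(L', Q)=0$ for $1 \leq i \leq m-2$. So there is an exact sequence
\[
0 \to L^* \to G_0^* \to \dots \to G_{m-1}^* \to M' \to 0,
\]
which defines $M'$. Each map into a module $G_i^*$ has image in
$\fm G_i^*$. Thus $\Omega^mM' \simeq L^*$, and $\beta_i(M')=o(w)$ for
$i \leq m-2$.

It remains to remove the rank. As $N$ is generically free, so is $L^*$.
Hence $M'$ has a finite free resolution over the total ring of fractions.
This ring is Artinian, so $M'$ is generically free, say of rank $r$.
Choose an embedding $Q^r \hookrightarrow M'$. After multiplying it by
$x_1$, we may assume that its image lies in $\fm M'$. Put
$M \coloneqq M'/Q^r$, so that $\rk M=0$. The mapping cone gives the minimal
resolution of $M$. It differs from that of $M'$ only by an additional
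summand $Q^r$ in degree one. Since $r \leq \beta_0(M')=o(w)$ and
$m \geq 2$, the module $M$ has all the required properties.
\end{proof}

\section{Hypersurface rings} \label{sec:hyp}

\subsection{Matrix roots}

\begin{lem}[cf. \cite{bh89, hub91}] \label{lem:root}
Let $S$ be a ring, $J \subset S$ an additive subgroup, and $d \geq 2$.
Suppose that $f \in S$ is a sum of products of $d$ elements of $J$.
Then there is a square matrix $D$ of positive size, with entries in $J$,
such that $D^d=f \cdot \id$. Given $y \in J$, we can choose $D$ so that
$(\coker D)[y^{-1}]$ is free over $(S/f)[y^{-1}]$.
\end{lem}
\begin{proof}
Let $\zeta \in \mathbb{C}$ be a primitive $d$-th root of unity. The ring
$\bZ[\zeta]$ is free of finite rank over $\bZ$. So it is enough to
construct $D$ over $S \otimes_{\bZ} \bZ[\zeta]$, with entries in
$J \otimes_{\bZ} \bZ[\zeta]$, and then restrict scalars.

For $a_1, \dots, a_d \in J$, define $d \times d$ matrices by
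$Ae_i=a_ie_{i+1}$ and $\Delta e_i=\zeta^ie_i$, with indices modulo $d$.
Then $A^d=a_1 \cdots a_d \cdot \id$ and $\Delta A=\zeta A\Delta$.
Suppose that $D_1^d=g \cdot \id$, and put
\[
D_2 \coloneqq D_1 \otimes \Delta+\id \otimes A.
\]
The two summands commute up to the factor $\zeta$. The Gaussian binomial
coefficients $\binom{d}{i}_\zeta$ vanish for $0<i<d$, hence
$D_2^d=(g+a_1 \cdots a_d) \cdot \id$. Starting from the zero matrix of size
one and repeating this step, we obtain the first assertion.

For the second, take $D_1$ with $D_1^d=f \cdot \id$, and perform one more
step with $(a_1, \dots, a_d)=(y, \dots, y, 0)$. The resulting matrix is
block bidiagonal, with diagonal blocks $\zeta^iD_1$ and subdiagonal blocks
$y \cdot \id$. After inverting $y$, block elimination identifies its
cokernel with the cokernel of $D_1^d=f \cdot \id$.
\end{proof}

For the rest of this section, $Q=S/(f)$ is a hypersurface ring of embedding
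dimension $n \geq 2$ and multiplicity $d \geq 2$. It is Gorenstein of
dimension $m=n-1$.

\begin{prop} \label{prop:tiles}
There are generically free MCM modules $N, N'$, each of which tiles a free
module, and an integer $u>0$, such that $\sigma(N)=u\tau$ and
$\sigma(N')=u\tau'$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:root} with $J=\fn$ and an element $y \in \fn$ which is
a non-zero-divisor on $Q$. Let $u$ be the size of $D$, and put
$N \coloneqq \coker D$. The pair $(D, D^{d-1})$ is a matrix factorization
of $f$ with entries in $\fn$. So $N$ is an MCM module with $\beta_i(N)=u$
for all $i$. It is generically free by the choice of $D$.

Since $D$ is injective, the submodules $D^jS^u/fS^u \subset Q^u$ for
$0 \leq j \leq d$ form a filtration with $d$ quotients, all isomorphic to
$N$. Hence $N$ tiles $Q^u$ and $\rk N=u/d$. This shows $\sigma(N)=u\tau$.

Put $N' \coloneqq \Omega N$. It is generically free of rank $u(d-1)/d$, and
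$\sigma(N')=u\tau'$. Applying the horseshoe lemma to the above filtration,
we get a surjection $Q^{du} \to Q^u$ whose kernel is filtered by $d$ copies
of $N'$. This kernel is free.
\end{proof}

\subsection{The cones of Betti sequences}

\begin{thm} \label{thm:closure}
The closure of $\Bfl(Q)$ is spanned by
$\rho_0, \dots, \rho_{n-2}, \tau, \tau'$. The closure of $B(Q)$ is spanned
by these vectors together with $\rho_{-1}$.
\end{thm}
\begin{proof}
The cones spanned by these finite sets of vectors are closed. By
Lemma \ref{lem:necessary}, they contain $\Bfl(Q)$ and $B(Q)$, respectively.

Conversely, the closure of $\Bfl(Q)$ contains $\rho_0, \dots, \rho_{n-2}$
by Corollary \ref{cor:rho} (1). It contains $\tau$ and $\tau'$ by
Proposition \ref{prop:tiles} and Theorem \ref{thm:construct} (1).
Finally, $\rho_{-1}=\beta(Q)$ lies in $B(Q)$.
\end{proof}

\begin{thm} \label{thm:exact}
The cone $B(Q)$ consists exactly of the sequences of the forms {\rm (a)}
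and {\rm (b)} in Theorem \ref{thm:introexact}.
\end{thm}
\begin{proof}
One inclusion is Lemma \ref{lem:necessary}.

Let $v$ be of the form (a). We show that $v \in B(Q)$ by induction on $c$.
For $c=0$, it is a multiple of $\beta(Q)$. For $c \geq 1$, subtract from
$v$ the vector of Corollary \ref{cor:rho} (2), multiplied by $a_{c-1}$.
The coefficient of $\rho_{-1}$ does not change. Those of
$\rho_0, \dots, \rho_{c-2}$ stay positive if $\varepsilon$ is small enough.
So the difference lies in $B(Q)$ by induction, and hence so does $v$.

Let $v$ be of the form (b). By Proposition \ref{prop:tiles} and
Theorem \ref{thm:construct} (2), the cone $B(Q)$ contains vectors
\[
\tilde{\tau}=\tau+\sum_{i=0}^{n-3}e_i\rho_i, \qquad
\tilde{\tau}'=\tau'+\sum_{i=0}^{n-3}e'_i\rho_i
\]
with arbitrarily small $e_i, e'_i$. As $a_0, \dots, a_{n-3}>0$, we can
arrange that $v-b\tilde{\tau}-b'\tilde{\tau}'$ is of the form (a). Here
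$c=n-1$ if $a_{n-2}>0$, and $c=n-2$ otherwise. Therefore $v \in B(Q)$.
\end{proof}

\section{Complete intersections} \label{sec:ci}
Let $k$ be an infinite field. Let $A=k[x_1, \dots, x_n]$ and
$A'=k[y_1, \dots, y_n]$ be standard graded polynomial rings. Consider
complete intersections
\[
R=A/(f_1, \dots, f_c), \qquad R'=A'/(g_1, \dots, g_c),
\]
where $f_i$ and $g_i$ are forms of the same degree $d_i \geq 2$. Put
$m \coloneqq n-c$. Choose linear forms in $A$ and in $A'$ which give
systems of parameters of $R$ and $R'$. They make these four rings into
algebras over $A_0 \coloneqq k[z_1, \dots, z_m]$.

\subsection{Ulrich bimodules}
The following bimodule is obtained from the Ulrich module of \cite{hub91}
on the complete intersection $f_i(x)=g_i(y)$.

\begin{lem} \label{lem:bimodule}
There are an integer $u>0$ and a graded $R \otimes_{A_0} R'$-module $W$
with the following properties:
\begin{enumerate}
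\item Over each of $R$ and $R'$, the module $W$ is free of rank $u$ with a
basis in degree zero.
\item $(R \otimes_{A_0} R')^u$ has a finite filtration whose quotients are
degree shifts of $W$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $T \coloneqq A \otimes_{A_0} A'$ is a polynomial ring in $n+c$
variables. Put $h_i \coloneqq f_i-g_i \in T$. The ring $T/(h, x)$ is the
quotient of $R'$ by a system of parameters. Hence
$h_1, \dots, h_c, x_1, \dots, x_n$ is a system of parameters of $T$.

By Lemma \ref{lem:root}, each $h_i \cdot \id$ is the $d_i$-th power of a
matrix of linear forms. Let these matrices act on the separate factors of a
tensor product. We get commuting matrices $D_1, \dots, D_c$ of linear
forms, of some size $u$, with $D_i^{d_i}=h_i \cdot \id$.

Regard $T^u$ as a graded module over the polynomial ring
$A[X_1, \dots, X_c]$, where $X_i$ has degree one and acts by $D_i$.
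The elements $X_i^{d_i}$ and $x_j$ form a regular sequence on $T^u$, with
quotient of finite length. So this module is finitely generated and MCM,
hence free. Its Hilbert series is $u/(1-s)^{n+c}$, so it has a basis of $u$
elements of degree zero.

It follows that $U \coloneqq T^u/\sum_i\im D_i$ is free over $A$, with a
basis of $u$ elements of degree zero. By symmetry, the same is true over
$A'$. Moreover, a maximal chain of monomial ideals containing
$(X_1^{d_1}, \dots, X_c^{d_c})$ gives a filtration of $(T/(h))^u$ by
$T$-submodules, whose quotients are shifts of $U$.

Put $W \coloneqq U/(f)U=U/(g)U$. Then (1) holds. Since $U$ is free over
$A$, the filtration remains a filtration after applying $- \otimes_A R$.
As $T/(h, f)=R \otimes_{A_0} R'$, this gives (2).
\end{proof}

\begin{thm} \label{thm:graded}
The Betti tables of graded modules over $R$ and over $R'$ span the same
rational cone.
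\end{thm}
\begin{proof}
Let $F$ be the minimal graded free resolution of an $R$-module $M$. By
Lemma \ref{lem:bimodule} (1), the functor $- \otimes_R W$ is exact and
sends $R(-j)$ to $R'(-j)^u$. Elements of $R$ of positive degree act on $W$
by matrices with entries of positive degree in $R'$. So $F \otimes_R W$ is
a minimal free resolution over $R'$, whose Betti table is $u$ times that of
$M$. Exchanging the roles of $R$ and $R'$ gives the opposite inclusion.
\end{proof}

\subsection{Reduction to maximal Cohen--Macaulay modules}

\begin{thm} \label{thm:ci}
Suppose that $m \geq 1$, and let $Q$ be the completion of $R$ at the
origin. The closure of $\Bfl(Q)$ is the closed cone spanned by
$\rho_0, \dots, \rho_{m-2}$ and the vectors $\sigma(N)$ for all MCM modules
$N$. The closure of $B(Q)$ is the closed cone spanned by these vectors
together with $\rho_{-1}$.
\end{thm}
\begin{proof}
By \eqref{eq:decomp} and Corollary \ref{cor:rho} (1), we only need to show
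that $\sigma(N)$ lies in the closure of $\Bfl(Q)$ for each non-zero MCM
module $N$.

Apply Lemma \ref{lem:bimodule} with $R'=R$ and the same system of
parameters on both sides, and pass to completions. We get a $Q$-bimodule
$\widehat{W}$, free of rank $u$ on each side, with
$\fm\widehat{W}=\widehat{W}\fm$. The two actions of $\widehat{A}_0$ on it
agree. Regard $N^\sharp \coloneqq N \otimes_Q \widehat{W}$ as a $Q$-module
through the right action.

As in the previous proof, $\beta(N^\sharp)=u\beta(N)$. The module $N$ is
free over $\widehat{A}_0$, and $N^\sharp \simeq N^u$ as
$\widehat{A}_0$-modules. Thus $N^\sharp$ is MCM. The linear parameters
generate a reduction of $\fm$, so the multiplicity of an MCM module is its
rank over $\widehat{A}_0$. Hence $\rk N^\sharp=u\rk N$, and
$\sigma(N^\sharp)=u\,\sigma(N)$.

Now apply $N \otimes_Q -$ to the completion of the filtration in
Lemma \ref{lem:bimodule} (2). Since $\widehat{W}$ is free on the left, we
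obtain a filtration of the free module $(N \otimes_{\widehat{A}_0} Q)^u$
with all quotients isomorphic to $N^\sharp$. So $N^\sharp$ tiles a free
module, and Theorem \ref{thm:construct} (1) finishes the proof.
\end{proof}

\begin{thebibliography}{BBEG12}

\bibitem[BH89]{bh89}
J.~Backelin and J.~Herzog.
\newblock On {U}lrich-modules over hypersurface rings.
\newblock In {\em Commutative algebra ({B}erkeley, {CA}, 1987)}, volume~15
  of {\em Math. Sci. Res. Inst. Publ.}, pages 63--68. Springer, New York,
  1989.

\bibitem[BBEG12]{bbeg12}
C.~Berkesch, J.~Burke, D.~Erman, and C.~Gibbons.
\newblock The cone of {B}etti diagrams over a hypersurface ring of low
  embedding dimension.
\newblock {\em J. Pure Appl. Algebra}, 216(10):2256--2268, 2012.

\bibitem[BEKS12]{beks12}
C.~Berkesch, D.~Erman, M.~Kummini, and S.~V. Sam.
\newblock Shapes of free resolutions over a local ring.
\newblock {\em Math. Ann.}, 354(3):939--954, 2012.

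\bibitem[BS12]{bs12}
M.~Boij and J.~S\"oderberg.
\newblock Betti numbers of graded modules and the multiplicity conjecture
  in the non-{C}ohen--{M}acaulay case.
\newblock {\em Algebra Number Theory}, 6(3):437--454, 2012.

\bibitem[Bru76]{bru76}
W.~Bruns.
\newblock ``{J}ede'' endliche freie {A}ufl\"osung ist freie {A}ufl\"osung
  eines von drei {E}lementen erzeugten {I}deals.
\newblock {\em J. Algebra}, 39(2):429--439, 1976.

\bibitem[BH98]{bh98}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen--{M}acaulay rings}.
\newblock Cambridge University Press, Cambridge, revised edition, 1998.

\bibitem[Eis80]{eis80}
D.~Eisenbud.
\newblock Homological algebra on a complete intersection, with an
  application to group representations.
\newblock {\em Trans. Amer. Math. Soc.}, 260(1):35--64, 1980.

\bibitem[EE17]{ee17}
D.~Eisenbud and D.~Erman.
\newblock Categorified duality in {B}oij--{S}\"oderberg theory and
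  invariants of free complexes.
\newblock {\em J. Eur. Math. Soc.}, 19(9):2657--2695, 2017.

\bibitem[ES09]{es09}
D.~Eisenbud and F.-O. Schreyer.
\newblock Betti numbers of graded modules and cohomology of vector bundles.
\newblock {\em J. Amer. Math. Soc.}, 22(3):859--888, 2009.

\bibitem[ES11]{es11}
D.~Eisenbud and F.-O. Schreyer.
\newblock Boij--{S}\"oderberg theory.
\newblock In {\em Combinatorial aspects of commutative algebra and
  algebraic geometry}, volume~6 of {\em Abel Symp.}, pages 35--48.
  Springer, Berlin, 2011.

\bibitem[HUB91]{hub91}
J.~Herzog, B.~Ulrich, and J.~Backelin.
\newblock Linear maximal {C}ohen--{M}acaulay modules over strict complete
  intersections.
\newblock {\em J. Pure Appl. Algebra}, 71(2--3):187--202, 1991.

\end{thebibliography}

\end{document}
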